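\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Max}{\underline{Max}}
\DeclareMathOperator{\mult}{mult}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\varepsilon}

\title[Maximal equimultiple centers]{On maximal equimultiple centers: non-termination and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification.} 14E15, 03D35}
\keywords{Multiplicity, equimultiple centers, theorem of Beppo Levi, register machines.}

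\begin{document}

\begin{abstract}
The theorem of Beppo Levi lowers the multiplicity of a surface by always blowing up a regular equimultiple center that is as large as possible. Spivakovsky showed that, for threefolds, some sequences of such blow ups are infinite. We study whether a finite one can always be found.

Over every field we construct an isolated hypersurface singularity for which there is never a choice to make, and for which the process is infinite. After the point is blown up, the locus of highest multiplicity is a smooth rational curve at every stage. We then prove that, in a fixed dimension and in any characteristic, no algorithm decides whether the multiplicity of an isolated hypersurface singularity can be lowered by blowing up maximal equimultiple centers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
Let $X$ be a variety over a field $k$. Write $\max\mult_X$ for its highest multiplicity, and $\Max\mult_X$ for the closed set where this value is reached. A {\em center} will mean a regular irreducible closed subscheme of $\Max\mult_X$. By a theorem of Dade, blowing up a center does not raise the highest multiplicity. Following Villamayor \cite{V2}, we call a sequence of blow ups at centers
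\begin{equation}\label{seq}
X=X_0\leftarrow X_1\leftarrow\dots\leftarrow X_r
\end{equation}
a {\em simplification} if $\max\mult_{X_r}<\max\mult_X$. We always end a sequence at the first such $r$.

In characteristic zero every singular variety has a simplification (\cite{Hir} for hypersurfaces, \cite{V1} in general). Whether this holds in positive characteristic is the Simplification Problem of \cite{V2}, where it is reduced, locally, to lower dimension when the reduced tangent cone is singular. For blow ups at regular centers in low dimension see \cite{CJS}, \cite{CP} and \cite{CPS}. A proof of resolution in large characteristic is sketched in \cite{PS}, which also reports an announced proof in every positive characteristic.

The question considered here is which centers a simplification has to use. It arises already in characteristic zero.
\end{parrafo}

\begin{parrafo}{\em Maximal centers.}
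A center is {\em maximal} if no other center strictly contains it. A sequence (\ref{seq}) is {\em maximal} if all its centers are. When the irreducible components of $\Max\mult_X$ are regular, as they will be throughout this paper, the maximal centers are these components.

There is a classical reason for preferring such centers. Blowing up the origin of the Whitney umbrella reproduces the umbrella, whereas blowing up its singular line resolves it. The theorem of Beppo Levi, proved by Zariski \cite{Z}, makes this into a method for surfaces in characteristic zero: blow up a regular equimultiple curve if there is one, and a point otherwise. Likewise, the cycles found by Hauser and Perlega in positive characteristic use point centers, and larger centers break them \cite{HP}.

The closest earlier result known to us is that of Spivakovsky \cite{Sp2}, who showed that the theorem of Beppo Levi fails for threefolds: a sequence that follows the rule can be infinite. Two weaker statements remain to be examined.
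\begin{enumerate}
\item[(A)] If $\Max\mult_{X_i}$ is regular and irreducible at every stage, so that there is only one maximal sequence, then this sequence is finite.
\item[(B)] One can at least recognize the varieties for which some maximal sequence is a simplification.
\end{enumerate}
Both are false, over every field, and for isolated hypersurface singularities.
\end{parrafo}

\begin{theorem}\label{T1}
Over any field $k$ there is a geometrically integral hypersurface $X_0\subset\A^{10}_k$ with finitely many singular points and with the following property. Let $X_{i+1}$ be the blow up of $X_i$ at the reduced scheme $\Max\mult_{X_i}$. Then:
\begin{enumerate}
\item $\Max\mult_{X_0}$ is the origin;
\item $\Max\mult_{X_i}\simeq\mathbb P^1_k$ for every $i\geq1$;
\item $\max\mult_{X_i}=\max\mult_{X_0}>1$ for every $i$.
\end{enumerate}
In particular $X_0$ has no maximal simplification.
\end{theorem}

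So every method that simplifies all hypersurfaces must sometimes blow up a proper subscheme of $\Max\mult_{X_i}$, even when this locus is a smooth irreducible curve. This holds whatever use the method makes of the previous blow ups.

\begin{theorem}\label{T2}{\bf (Main Theorem)}
There is an integer $d$ with the following property. For any field $k$ there is a computable sequence $(f_m)_{m\in\N}$ of polynomials in $d+1$ variables, with coefficients $0$ and $1$, such that:
\begin{enumerate}
\item each hypersurface $X(m)=V(f_m)\subset\A^{d+1}_k$ is geometrically integral, has finitely many singular points, and has the origin as its only point of highest multiplicity;
\item along any maximal sequence over $X(m)$, and until the multiplicity drops, all irreducible components of $\Max\mult$ are smooth;
\item the set of those $m$ for which $X(m)$ has a maximal simplification is not recursive.
\end{enumerate}
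Hence no algorithm decides whether a $d$-dimensional hypersurface with isolated singularities has a maximal simplification.
\end{theorem}

\begin{corollary}\label{C1}
For those $X(m)$ that have a maximal simplification, the length of the shortest one is not bounded by any computable function of $\deg f_m$.
\end{corollary}

\begin{parrafo}{\bf Normal flatness, and the limits of these results.}
On a hypersurface, a regular center is equimultiple exactly when it is normally flat. The theorems therefore apply equally to Hironaka's permissible centers and to the Hilbert-Samuel stratification.

We do not settle the Simplification Problem in positive characteristic. All our examples do have simplifications, in every characteristic, once smaller centers are allowed (Remark \ref{small}). We also do not know the least dimension in which either theorem holds.
\end{parrafo}

\begin{parrafo}
The proofs use a global form of Hironaka's polyhedra game \cite{Sp1}, which is set up in Section 2. Section 3 realizes such games on the blow up of an isolated singularity. Section 4 gives a game with a single, periodic, minimal play.

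In Section 5 a game is made to run a register machine. A maximal center has as few equations as possible, and this gives a way to test whether a register is zero. The same principle is known for Petri nets under the maximum firing rule \cite{Bur}. If the player abandons the computation before it has stopped, the periodic game of Section 4 is started. The proofs are assembled in Section 6.
\end{parrafo}

\section{Equimultiple centers and a game on simplicial complexes.}

The main result of this section is Lemma \ref{geom}. It describes the blow ups of certain hypersurfaces in terms of stellar subdivisions.

\begin{parrafo}\label{game}
Let $\Lambda$ be a finite set. Vectors in $\Z^\Lambda$ are compared coordinate by coordinate. We write $[\lambda]$ for the basis vector of index $\lambda$, and $\one$ for the vector with all entries equal to $1$.

A {\em position} consists of a finite simplicial complex $\Delta$, a vector $c(v)\in\N^\Lambda$ for each vertex $v$, and a vector $b\in\Z^\Lambda$ with positive entries. For a set of vertices $F$ put
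$$c(F)=\sum_{v\in F}c(v),\qquad \ex(F)=c(F)-b.$$
We call $\ex(F)$ the {\em excess} of $F$. A face $F$ is {\em admissible} if $\ex(F)\geq0$. Any face containing an admissible face is admissible.

The {\em move} at an admissible face $F$ creates a vertex $E$ with $c(E)=\ex(F)$, and replaces $\Delta$ by its stellar subdivision at $F$. The faces of the new complex are
\begin{equation}\label{stellar}
G\quad(G\in\Delta,\ F\not\subset G)\qquad\text{and}\qquad G\cup\{E\}\quad(G\cup F\in\Delta,\ F\not\subset G).
\end{equation}
The vector $b$ and the vectors of the old vertices are kept. Two consequences of (\ref{stellar}) will be used often.
\begin{enumerate}
\item[(S1)] An old face survives the move if and only if it does not contain $F$. No new face consists only of old vertices.
\item[(S2)] If $v\in F\subset\Phi\in\Delta$, then $(\Phi\setminus\{v\})\cup\{E\}$ is a face after the move.
\end{enumerate}

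A {\em game} is a position in which $\Delta$ is the full simplex on a set $V$, and $V$ is admissible. A {\em play} is a sequence of moves starting from it. A play is {\em winning} if it ends at a position with no admissible face. It is {\em minimal} if each move is made at an admissible face that is minimal for inclusion.

One may multiply the $\lambda$-coordinate of $b$ and of every $c(v)$ by the same positive integer. This does not change which faces are admissible, at any stage of a play. So we can always arrange that the integers $b_\lambda$ are pairwise distinct and at least $2$.
\end{parrafo}

\begin{parrafo}\label{model}
Fix a game with the $b_\lambda$ normalized in this way. Fix also an integer $e$, invertible in $k$ and larger than every $b_\lambda$.

Identify $V$ with the standard basis of $\Z^V$, and the vertex created by a move at $F$ with the sum of the elements of $F$. The complex $\Delta$ reached by a play then becomes a regular fan. Let $B_\Delta$ be its smooth toric variety. Each maximal face $\sigma$ gives a chart with coordinates $(x_v)_{v\in\sigma}$, and each face $F$ gives an orbit closure, which is smooth and irreducible of dimension $|V|-|F|$. A move at $F$ is the blow up of this orbit closure.

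A {\em model} of the position is a hypersurface $X$ in the total space of a line bundle over $B_\Delta$ which is defined, over each chart, by
\begin{equation}\label{fsigma}
f_\sigma=z^e+\sum_{\lambda\in\Lambda}z^{e-b_\lambda}\prod_{v\in\sigma}x_v^{c_\lambda(v)}+a_\sigma .
\end{equation}
Here $z$ is a linear coordinate on the fibers and $a_\sigma\in k[x_v:v\in\sigma]$. We denote by $Z_F$ the orbit closure of $F$, placed in the zero section.
\end{parrafo}

\begin{lemma}\label{geom}
Let $X$ be a model, and assume that
\begin{equation}\label{star}
a_\sigma\in\langle x_v:v\in F\rangle^e\quad\text{for every $\sigma$ and every admissible }F\subset\sigma.
\end{equation}
\begin{enumerate}
\item $X$ has multiplicity at most $e$ everywhere. The irreducible components of the set of points of multiplicity $e$ are the $Z_F$, where $F$ runs through the minimal admissible faces.
\item If $F$ is admissible, the blow up of $X$ at $Z_F$ is a model of the position obtained by the move at $F$. On the charts containing the new vertex $E$, the last term of (\ref{fsigma}) is $x_E^{-e}a_\sigma$. The other charts are unchanged.
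\end{enumerate}
\end{lemma}

\proof (1) The bound holds because $f_\sigma$ is monic of degree $e$ in $z$. It has no term in $z^{e-1}$, so its Hasse derivative of order $e-1$ with respect to $z$ is $ez$. Hence $z$ vanishes at every point of multiplicity $e$.

At a point $\xi$ of the zero section, $f_\sigma$ has order $e$ if and only if, for each $j$, the coefficient of $z^{e-j}$ has order at least $j$. Let $F$ be the set of those $v\in\sigma$ for which $x_v$ vanishes at $\xi$. The $b_\lambda$ are distinct, so the coefficient of $z^{e-b_\lambda}$ is a monomial, and its order at $\xi$ is $c_\lambda(F)$. The conditions for $j<e$ thus say that $F$ is admissible. The condition for $j=e$ then follows from (\ref{star}). So the set in question is the union of the $Z_F$ with $F$ admissible. Finally, $Z_F\subset Z_G$ if and only if $G\subset F$.

(2) If $F\not\subset\sigma$, the center does not meet the chart of $\sigma$. Let $F\subset\sigma$, and blow up the ideal $\langle z,\ x_v:v\in F\rangle$. In the chart of $z$, the equation of the strict transform is congruent to $1$ modulo the functions $x_v/z$, $v\in F$. So the strict transform is covered by the charts of the $x_w$, $w\in F$.

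In the chart of $x_w$ substitute $x_w=x_E$, $z=x_Ez'$, and $x_v=x_Ex'_v$ for $v\in F\setminus\{w\}$. After division by $x_E^e$, the exponent of $x_E$ in the term of index $\lambda$ is $c_\lambda(F)-b_\lambda=c_\lambda(E)$. This is (\ref{fsigma}) for the maximal face $(\sigma\setminus\{w\})\cup\{E\}$. The new fiber coordinates glue to a line bundle, namely the pull-back of the old one twisted by the ideal of the exceptional divisor.
\endproof

\section{Realizing a game by an isolated singularity.}

We first enlarge a game so that the only possible first move is the blow up of the origin. A term of high order will then make the singularity isolated.

\begin{parrafo}\label{cone}
Fix a game $(V,c,b)$ with index set $\Lambda$. Add a vertex $\infty$, with $c(\infty)=0$, and set $V^+=V\cup\{\infty\}$. The {\em enlarged game} has vertex set $V^+$, index set $\Lambda\sqcup V^+$, and vectors
$$c^+(v)=\bigl(2c(v),\,2[v]\bigr),\qquad b^+=\bigl(c(V)+b,\,\one\bigr).$$
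Its only admissible face is $V^+$. The move at this face creates a vertex $P$, with
$$c^+(P)=\bigl(c(V)-b,\,\one\bigr).$$
\end{parrafo}

\begin{lemma}\label{conelemma}
Let $F_1,\dots,F_i$ be a play of $(V,c,b)$, reaching a complex $\Delta$. Then
$$V^+,\quad F_1\cup\{P\},\quad\dots,\quad F_i\cup\{P\}$$
is a play of the enlarged game. In the complex $\Delta^+$ that it reaches, every admissible face contains $P$. The minimal admissible faces of $\Delta^+$ are the sets $F\cup\{P\}$, with $F$ a minimal admissible face of $\Delta$.
\end{lemma}

\proof Let $\Gamma$ be the complex obtained from the boundary of the simplex $V^+$ by subdividing at $F_1,\dots,F_i$. By (\ref{stellar}), $\Delta$ consists of the faces of $\Gamma$ that do not contain $\infty$. We prove the lemma by induction on $i$, together with the following two statements.
\begin{enumerate}
\item[(a)] The faces of $\Delta^+$ containing $P$ are the sets $G\cup\{P\}$, $G\in\Gamma$. On the vertices of $\Gamma$, the $\Lambda$-part of $c^+$ is $2c$.
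\item[(b)] For each face of $\Delta^+$ there is an index $v\in V^+$ such that the $v$-coordinate of $c^+$ vanishes at all vertices of that face other than $P$.
\end{enumerate}

Suppose that (a) and (b) hold. By (b), an admissible face contains $P$. For $G\in\Gamma$, the $V^+$-part of the excess of $G\cup\{P\}$ is nonnegative, and its $\Lambda$-part is
\begin{equation}\label{twice}
(c(V)-b)+2c(G)-(c(V)+b)=2\,(c(G)-b).
\end{equation}
So $G\cup\{P\}$ is admissible if and only if $G\setminus\{\infty\}$ is admissible in $\Delta$. This gives the assertions on $\Delta^+$, and it shows that the next move is allowed.

Both (a) and (b) are clear for $i=0$. Consider a further move at $F\cup\{P\}$, which creates $E$. Then (a) follows from (\ref{stellar}) and (\ref{twice}). For (b), take a new face $G\cup\{E\}$, and choose an index $v$ that works for the old face $G\cup F\cup\{P\}$. The $v$-coordinate of $c^+(E)$ is $1-1=0$, so $v$ works for the new face too.
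\endproof

\begin{proposition}\label{real}
Given a game with $n\geq2$ vertices and the characteristic of $k$, one can compute a polynomial $f$ in $n+2$ variables, with coefficients $0$ and $1$, such that $X=V(f)$ has the following properties.
\begin{enumerate}
\item $X$ is geometrically integral and has finitely many singular points. Its highest multiplicity $e>1$ is reached only at the origin.
\item A play of length $i$ determines a sequence $X\leftarrow X_1\leftarrow\dots\leftarrow X_{i+1}$ of blow ups at centers, the first of which is the origin.
\item The irreducible components of the set of points of multiplicity $e$ of $X_{i+1}$ correspond bijectively to the minimal admissible faces $F$ of the position reached. The component of $F$ is a smooth complete toric variety of dimension $n-|F|$, and blowing it up corresponds to the move at $F$.
\end{enumerate}
In particular, $X$ has a maximal simplification if and only if the game has a minimal winning play.
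\end{proposition}

\proof Pass to the enlarged game, normalize it as in \ref{game}, and choose $e$ as in \ref{model}. Choose an integer $K\geq2e$, invertible in $k$, with $K>e\,c^+_\lambda(V^+)$ for every index $\lambda$. Set
$$f=z^e+\sum_{\lambda}z^{e-b^+_\lambda}\prod_{v\in V^+}x_v^{c^+_\lambda(v)}+\sum_{v\in V^+}x_v^K .$$

Give $z$ weight $K$ and each $x_v$ weight $e$. The part of $f$ of highest weight is $f_0=z^e+\sum x_v^K$. The partial derivatives of $f$ therefore have leading terms $ez^{e-1}$ and $Kx_v^{K-1}$. They generate an ideal of finite codimension, so $X$ has finitely many singular points.

The weighted cone $V(f_0)$ is singular only at the origin, and it has dimension at least $2$. Two nonconstant factors of $f_0$ would vanish together on a set of positive dimension, so $f_0$ is absolutely irreducible. Hence so is $f$.

It remains to check (\ref{star}) at each stage. It holds at the start, where $V^+$ is the only admissible face. After the first move, $a_\sigma$ is divisible by $x_P^{K-e}$ whenever $P\in\sigma$. Every later move is made at a face containing $P$, and $K-e\geq e$, so this divisibility is preserved by the substitutions of Lemma \ref{geom}. Since all admissible faces contain $P$, it implies (\ref{star}).

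The proposition now follows from Lemmas \ref{geom} and \ref{conelemma}. The varieties $Z_{F\cup\{P\}}$ are complete because they lie over the origin.
\endproof

\begin{remark}\label{small}
Every game has a winning play, which need not be minimal. To see this, let $N$ be a common multiple of the $b_\lambda$. Over $\mathbb C$, consider the ideal generated by the monomials $\prod_v x_v^{c_\lambda(v)N/b_\lambda}$, marked with the integer $N$. Functorial order reduction \cite[Chapter 3]{Kol} makes its order smaller than $N$. By functoriality the centers are invariant under the torus, so they are disjoint unions of orbit closures. They define a winning play.

A play does not involve the field. So the hypersurface of Proposition \ref{real} has a simplification in every characteristic.
\end{remark}

\section{A periodic game.}

In this section we construct a game which has exactly one minimal admissible face at every stage. Each new vertex is formed from the two preceding ones and from five of six fixed vertices. The omitted vertex changes cyclically.

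\begin{parrafo}\label{loop}
The index set $\Lambda_L$ has thirteen elements: an index $o$, and indices $s_m$ and $r_m$ for $m\in\Z/6$. Let $Y_L=\{y_j:j\in\Z/6\}$. We define vectors $c(D_j)$ for $j\geq0$, vectors $c(y_j)$, and a vector $b_L$ by the table below. Each list gives the values for $j-m\equiv0,1,\dots,5\pmod 6$.
$$
\begin{array}{c|c|c|c|c}
\text{index}&c(D_j)&c(y_j)&b_L&c(Y_L)-b_L\\ \hline
o&0&1&5&1\\
s_m&(1,0,0,0,0,0)&(0,2,2,1,1,1)&6&1\\
r_m&(0,5,0,4,3,6)&(8,0,4,0,0,0)&13&-1
\end{array}
$$
The {\em periodic game} has the eight vertices $V_L=\{D_0,D_1\}\cup Y_L$. For $j\geq2$ put
$$F_j=\{D_{j-2},D_{j-1}\}\cup(Y_L\setminus\{y_j\}).$$
The table is chosen so that
\begin{equation}\label{fib}
\ex(F_j)=c(D_{j-2})+c(D_{j-1})+\bigl(c(Y_L)-b_L\bigr)-c(y_j)=c(D_j).
\end{equation}
This is immediate at the indices $o$ and $s_m$. At $r_m$ the six identities are
$$3+6-1-8=0,\qquad 6+0-1=5,\qquad 0+5-1-4=0,$$
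$$5+0-1=4,\qquad 0+4-1=3,\qquad 4+3-1=6.$$
In particular $F_2$ is admissible, and hence so is $V_L$.
\end{parrafo}

\begin{lemma}\label{looprules}
Let $T$ be a finite set of vertices $D_j$, let $Q\subset Y_L$, and assume that $T\cup(Y_L\setminus Q)$ has nonnegative excess. Then:
\begin{enumerate}
\item $Q$ has at most one element;
\item if $Q=\{y_l\}$, then $T$ contains a vertex of index $\equiv l-1$ and a vertex of index $\equiv l-2\pmod 6$;
\item $T$ is not contained in any set $\{D_m,D_{m+2}\}$.
\end{enumerate}
\end{lemma}

\proof The excess is $c(T)+(c(Y_L)-b_L)-c(Q)$. Its coordinate $o$ gives (1). Its coordinates $s_{l-1}$ and $s_{l-2}$ give (2). Its coordinate $r_m$ gives (3).
\endproof

\begin{proposition}\label{periodic}
The periodic game has the infinite play $F_2,F_3,\dots$, in which the move at $F_j$ creates $D_j$. When this move is made, $F_j$ is the only minimal admissible face.
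\end{proposition}

\proof We show by induction that the complex reached before $D_j$ is created has the following properties.
\begin{enumerate}
\item[(a)] $F_j\cup\{y_j\}$ is a face. Every face containing $F_j$ is contained in $F_j\cup\{y_j\}$ or, when $j\geq3$, in $F_j\cup\{D_{j-3}\}$.
\item[(b)] Every admissible face contains $F_j$.
\end{enumerate}
For $j=2$, (a) is clear and (b) follows from Lemma \ref{looprules}.

Assume both for $j$, and make the move at $F_j$. By (\ref{fib}) it is allowed, and it creates $D_j$. By (a) and (\ref{stellar}), a face containing $D_j$ has the form $T\cup(Y_L\setminus Q)$, with $T\subset\{D_{j-3},\dots,D_j\}$. Such a face does not contain $F_j$, and it does not contain both $D_{j-3}$ and $y_j$.

We prove (a) for $j+1$. The set $\{D_{j-1},D_j\}\cup Y_L$ is a face by (S2). A face containing $F_{j+1}$ contains $D_j$ and $y_j$, so it does not contain $D_{j-3}$. It cannot contain both $D_{j-2}$ and $y_{j+1}$, for it would then contain $F_j$.

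We prove (b) for $j+1$. Let $T\cup(Y_L\setminus Q)$ be an admissible face. It contains $D_j$, by (b) for $j$ and (S1). By Lemma \ref{looprules}(1) there are two cases.

Suppose that $Q$ is empty. Then $D_{j-3}\notin T$, and Lemma \ref{looprules}(3) gives $D_{j-1}\in T$. So the face contains $F_{j+1}$.

Suppose that $Q=\{y_l\}$. By Lemma \ref{looprules}(2) we may take $l\in\{j-1,j,j+1\}$, with $D_{l-2},D_{l-1}\in T$. If $l=j-1$ the face contains $D_{j-3}$ and $y_j$. If $l=j$ it contains $F_j$. Both are excluded. So $l=j+1$, and the face contains $F_{j+1}$.
\endproof

\section{Minimal plays and a theorem of Minsky.}

Here we attach a game to a register machine and its input. Propositions \ref{halts} and \ref{runs} show that this game has a minimal winning play exactly when the machine stops.

\begin{parrafo}
A {\em machine} has two registers $R_1,R_2$ with values in $\N$, and a finite set of labels, one of which, $l_0$, is initial. Each label $l$ carries one of the following instructions:
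\begin{itemize}
\item {\em add}: add $1$ to $R_i$ and go to $l'$;
\item {\em test}: if $R_i=0$ go to $l'$, and otherwise subtract $1$ from $R_i$ and go to $l''$;
\item {\em stop}.
\end{itemize}
On input $m$, the machine starts at $l_0$ with $(R_1,R_2)=(m,0)$.
\end{parrafo}

\begin{theorem}\label{Minsky}{\em (Minsky, \cite[Chapter 14]{Min})}
There is a machine for which the set of inputs on which it stops is not recursive.
\end{theorem}

\begin{parrafo}{\em The graph of a machine.}\label{graph}
We form a directed graph, whose nodes are called {\em states}. The states are the labels, a final state $\omega$, and the interior nodes of the paths listed below. Each path has its own interior nodes. Each arrow $\alpha$ carries a vector $\delta(\alpha)$, in coordinates named $a_1,a_2,g_1,g_2,\ell$. The lists give these vectors along each path.
\begin{itemize}
\item For an addition: a path from $l$ to $l'$, with vectors $[a_i],\ [a_i]$.
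\item For a test: a {\em zero path} from $l$ to $l'$, with vectors
$$0,\quad [g_i],\quad [g_i],\quad -2[g_i],\quad 0,$$
and a {\em positive path} from $l$ to $l''$, with vectors $0,\ -2[a_i]$.
\item For a stop: one arrow from $l$ to $\omega$, with vector $-[\ell]$.
\end{itemize}
No arrow is a loop, and no arrow leaves $\omega$. Two arrows leave each test label, and both have $\delta=0$. Exactly one arrow leaves every other state.
\end{parrafo}

\begin{parrafo}{\em The game of a machine.}\label{mgame}
Let $\Lambda_M$ consist of the states and of seven further indices $a_1,a_2,g_1,g_2,\ell,\tau,*$. A {\em switch} is either an arrow or one of two new symbols $h,u$. For an arrow $\alpha$ from $q$ to $q'$, and for $h$ and $u$, put
$$w(\alpha)=[q']-[q]+\delta(\alpha),\qquad w(h)=[\tau],\qquad w(u)=-[\tau]-[\ell].$$
Let $Y$ be the set formed by the switches and by two more symbols $d_1,d_2$.

The game attached to the input $m$ has vertex set $\{E_0\}\cup Y\cup V_L$ and index set $\Lambda_M\sqcup\Lambda_L$. Its vectors are as follows.
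$$
\begin{array}{c|c|c}
&\text{$\Lambda_M$-part}&\text{$\Lambda_L$-part}\\ \hline
c(E_0)&[l_0]+2m[a_1]+[\ell]&0\\
c(y),\ y\neq u\text{ a switch}&\one-w(y)&0\\
c(u)&\one-w(u)&b_L\\
c(d_i)&2[a_i]+2[g_i]&0\\
c(v),\ v\in V_L&0&\text{as in \ref{loop}}\\
b&c(Y)-\one&b_L
\end{array}
$$
The vectors $c(v)$ are nonnegative, because $w(y)\leq\one$. The $\Lambda_M$-part of $b$ is at least $\one-w(h)-w(u)=\one+[\ell]$, so $b$ is positive. We regard $\Z^{\Lambda_M}$ as the set of vectors whose $\Lambda_L$-part is zero.

For a set of vertices $\Phi$, write $T=\Phi\setminus Y$ and $Q=Y\setminus\Phi$. We say that $\Phi$ {\em omits} the elements of $Q$. On $\Lambda_M$ we have
\begin{equation}\label{excess}
\ex(\Phi)=c(T)+\one-c(Q).
\end{equation}
In particular, if $\Phi$ omits only a switch $y$, its excess on $\Lambda_M$ is $c(T)+w(y)$. The face
$$H=Y\setminus\{h\}$$
has excess $[\tau]$. It is admissible, and so we have indeed defined a game.
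\end{parrafo}

\begin{lemma}\label{rules}
Let $\Phi$ be an admissible face, at any stage of a play. Assume that the coordinate $*$ vanishes at all vertices of $T$. Then:
\begin{enumerate}
\item $\Phi$ omits at most one switch;
\item if $\Phi$ omits an arrow leaving $q$, then $T$ has a vertex with positive coordinate $q$;
\item if $\Phi$ omits $u$, then $T$ has a vertex with $\tau>0$ and a vertex with $\ell>0$;
\item if $\Phi$ omits $d_i$, then $T$ has a vertex with $a_i>0$ and a vertex with $g_i>0$.
\end{enumerate}
In (3) and (4) the two vertices may coincide.
\end{lemma}

\proof Use (\ref{excess}). Every switch has coordinate $*$ equal to $1$, which gives (1). In the other cases, the omitted vertex has the value $2$ at each of the coordinates mentioned.
\endproof

\begin{parrafo}\label{true}
The computation on input $m$ defines a walk $\alpha_0,\alpha_1,\dots$ in the graph, through states $q_0=l_0,q_1,\dots$. At a test, it takes the zero path if the register is zero, and the positive path otherwise. The walk ends at $\omega$ if the machine stops, and it is infinite if not. Define
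$$c_0=c(E_0),\qquad c_{j+1}=c_j+w(\alpha_j).$$
At a label we have $a_i=2R_i$ and $g_i=0$. It follows that $c_j\geq0$ for all $j$. The only nonzero state coordinate of $c_j$ is $q_j$, with value $1$. The coordinates $*$ and $\tau$ are zero. The coordinate $\ell$ is $1$ until $\omega$ is reached, where it is $0$.

The coordinate $g_i$ is positive only after the second and third arrows of a zero path for $R_i$. Such a path has five arrows, and $a_i=0$ all along it. Therefore
\begin{equation}\label{buffer}
\text{if $g_i>0$ in $c_j$ and $|j-j'|\leq2$, then $a_i=0$ in $c_{j'}$.}
\end{equation}
\end{parrafo}

\begin{proposition}\label{halts}
If the machine stops on input $m$, then the game has a minimal winning play.
\end{proposition}

\proof Let $q_N=\omega$. We shall create vertices $E_1,\dots,E_N$ with $c(E_j)=c_j$. For an arrow $\alpha$ leaving $q_j$, put
$$F(j,\alpha)=\{E_j\}\cup(Y\setminus\{\alpha\}).$$
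The play has three parts.
\begin{enumerate}
\item[I.] For $j=0,\dots,N-1$, move at $F(j,\alpha_j)$. This creates $E_{j+1}$.
\item[II.] For each $j$ such that $q_j$ is a test label, let $\alpha'_j$ be the arrow leaving $q_j$ other than $\alpha_j$, and move at $F(j,\alpha'_j)$. Call the new vertex $E'_j$.
\item[III.] Move at $H$. Call the new vertex $U$.
\end{enumerate}
The $E_j$ and the $E'_j$ will be called {\em state vertices}. Each has a single nonzero state coordinate, which we call its state. Since $\delta(\alpha'_j)=0$, the vertices $E_j$ and $E'_j$ have the same coordinates $a_i$ and $g_i$. Also $c(U)=[\tau]$. The coordinate $*$ vanishes at all vertices outside $Y$, so Lemma \ref{rules} applies throughout.

\smallskip
{\em Step 1. This is a minimal play.} By (S2) and induction, $\{E_j\}\cup Y$ is a face when $E_j$ appears. None of the sets $F(j,\alpha)$ and $H$ contains another. So, by (S1), each of them is still a face when its turn comes.

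The excess of $F(j,\alpha)$ is $c_j+w(\alpha)\geq0$. No vertex can be removed from this face. For a switch this follows from Lemma \ref{rules}(1), for $E_j$ from (2), and for $d_i$ from (4) and (\ref{buffer}). In the same way, $H$ is minimal by (1) and (4).

\smallskip
{\em Step 2. During parts I and II, a face containing $Y$ contains no state vertex other than the most recent $E_j$. Moreover, no face ever contains both $E'_j$ and $\alpha'_j$.}

In part I the first claim follows by induction from (\ref{stellar}), since a set containing $Y$ and $E_j$ contains $F(j,\alpha_j)$.

In part II, suppose that the move at $F(j,\alpha'_j)$ produced a face containing $E'_j$ and $\alpha'_j$. Then $\{E_j\}\cup Y$ was a face before this move. This contradicts the first claim, as $j<N$. So no such face is produced, and the first claim is preserved. By (S1), no such face appears later.

\smallskip
{\em Step 3. Just before the move at $F(j,\alpha)$, let $A\neq E_j$ be a state vertex such that $F(j,\alpha)\cup\{A\}$ is a face. Then $A=E_{j-1}$ or $A=E_{j+1}$.}

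We argue by induction on the order of the moves. Of the two vertices $A$ and $E_j$, let $W$ be the more recent and $W'$ the other. Say that $W$ was created by the move at $F(t,\beta)$. By (S1), $F(j,\alpha)\cup\{A\}$ was a face just after that move. By (\ref{stellar}), the set
$$\{W'\}\cup(Y\setminus\{\alpha\})\cup F(t,\beta)$$
was a face just before it.

Suppose that $\beta\neq\alpha$. This face contains $Y$, so $W'=E_t$ by Step 2. If $W=E_j$, then $t=j-1$ and $A=E_{j-1}$. If $W=A$, then $t=j$, and $A$ was created by the earlier of the two moves attached to $E_j$. So $A=E_{j+1}$.

Suppose that $\beta=\alpha$. Then $q_t=q_j$. Also $t\neq j$, because the move at $F(j,\alpha)$ has not yet been made. The state of $W$ is the target of $\alpha$, which is not $q_j$, so $W'=E_j$. The induction hypothesis for the move at $F(t,\beta)$ gives $|t-j|=1$. This is impossible, since the graph has no loops.

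\smallskip
{\em Step 4. The play is winning.} Assign the time $j$ to $E_j$ and to $E'_j$. By Step 3 and (S1), two state vertices in a common face have times that differ by at most $2$. By (\ref{buffer}), no face contains both a state vertex with $a_i>0$ and a state vertex with $g_i>0$.

Suppose that $\Phi$ is an admissible face of the last complex. By Lemma \ref{rules}(4) it contains $d_1$ and $d_2$. It does not contain $H$. So it omits exactly one element of $Y$, and this is $u$ or an arrow.

If $\Phi$ omits $u$, it contains $h$. By Lemma \ref{rules}(3) it also contains $U$ and a state vertex $A$ with $\ell>0$. Then $\{A\}\cup Y$ was a face before the last move, and Step 2 gives $A=E_N$. But $\ell=0$ at $E_N$.

If $\Phi$ omits an arrow $\alpha$, it contains a state vertex whose state is the source of $\alpha$. If this vertex is $E_j$, then $\Phi$ contains $F(j,\alpha)$, which is no longer a face. If it is $E'_j$, then $\alpha=\alpha'_j$ by Step 2. But the state of $E'_j$ is the target of $\alpha'_j$, not its source.

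So the last complex has no admissible face.
\endproof

\begin{parrafo}\label{trapdef}
For the converse we must control all minimal plays. Call a face a {\em trap} if it is a disjoint union $G\cup\{D,D'\}\cup Y_L$, where:
\begin{itemize}
\item the vertices of $G$ have $\Lambda_L$-part zero, and $c(G)\geq b$ on $\Lambda_M$;
\item for some $j\geq2$, the $\Lambda_L$-parts of $c(D)$ and $c(D')$ are the vectors $c(D_{j-2})$ and $c(D_{j-1})$ of \ref{loop}.
\end{itemize}
A trap is admissible, by (\ref{fib}).
\end{parrafo}

\begin{lemma}\label{trap}
If a position has a trap, it still has one after a move at any minimal admissible face.
\end{lemma}

\proof Let $F$ be the face of the move. If $F$ is not contained in the trap, the trap survives. Assume that it is contained in it.

By Proposition \ref{periodic}, a subset of the trap has nonnegative excess on $\Lambda_L$ if and only if it contains $\{D,D'\}\cup(Y_L\setminus\{y_j\})$. The vertex $y_j$ has $\Lambda_M$-part zero, so minimality gives $y_j\notin F$. By (\ref{fib}), the new vertex $D''$ has $\Lambda_L$-part $c(D_j)$. By (S2), the set $G\cup\{D',D''\}\cup Y_L$ is a face, and it is a trap.
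\endproof

\begin{proposition}\label{runs}
If the machine does not stop on input $m$, then the game has no minimal winning play.
\end{proposition}

\proof Let $\mathcal C$ be the set formed by the vectors $c_j$ of \ref{true}, together with the following vectors, which record a wrong turn. For each $j$ such that $q_j$ is a test label, say for $R_i$:
\begin{enumerate}
\item[(i)] if $a_i=0$ in $c_j$, we include $c_j+w(\beta)$, where $\beta$ is the first arrow of the positive path;
\item[(ii)] if $a_i\geq2$ in $c_j$, and $\beta_1,\beta_2,\beta_3$ are the first three arrows of the zero path, we include
$$p_1=c_j+w(\beta_1),\qquad p_2=p_1+w(\beta_2),\qquad p_3=p_2+w(\beta_3)-c(d_i).$$
\end{enumerate}
Every vector of $\mathcal C$ is nonnegative and has a single nonzero state coordinate. Its coordinates $*$ and $\tau$ are zero. Its coordinate $\ell$ is $1$, because the machine does not stop. The vectors $p_2$ are the only ones in which $a_i$ and $g_i$ are both positive for some $i$.

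We claim that every position of a minimal play has either a trap, or a face
$$\Phi=\{E\}\cup Y\cup V_L\qquad\text{with }c(E)\in\mathcal C.$$
Both kinds of face are admissible, the second because it contains $H$. So the claim implies the proposition.

The claim holds at the start, and traps persist by Lemma \ref{trap}. By (S1), it remains to consider a move at a minimal admissible face $F\subset\Phi$. Lemma \ref{rules}(3) gives $u\in F$. The vertex $u$ alone meets the conditions on $\Lambda_L$, and the vertices of $V_L$ contribute nothing on $\Lambda_M$. So minimality gives $F\subset\{E\}\cup Y$. There are three cases.

\smallskip
{\em Case 1: $F$ contains $H$.} Then $F=H$, and the new vertex $U$ has $c(U)=[\tau]$. Put $G=\{E,U\}\cup(Y\setminus\{u\})$. By (S2), applied to $u\in H$, the set $G\cup V_L$ is a face. The vertices of $G$ have $\Lambda_L$-part zero. On $\Lambda_M$,
$$\ex(G)=c(E)+[\tau]+w(u)=c(E)-[\ell]\geq0.$$
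So $G\cup V_L$ is a trap.

\smallskip
{\em Case 2: $F$ does not contain $H$, and $c(E)$ is not a vector $p_2$.} By Lemma \ref{rules}, $F=\{E\}\cup(Y\setminus\{\alpha\})$ for an arrow $\alpha$ leaving the state of $E$. Its excess is $c(E)+w(\alpha)$.

If $c(E)$ were of type (i), this excess would have $a_i=-2$. If $c(E)$ were a vector $p_3$, it would have $g_i=-2$. So $c(E)$ is a vector $c_j$ or $p_1$, and the excess belongs to $\mathcal C$. By (S2), replacing $E$ by the new vertex in $\Phi$ gives a face of the required form.

\smallskip
{\em Case 3: $F$ does not contain $H$, and $c(E)=p_2$.} Here $g_i=1$ and $a_i\geq2$, while $g_{3-i}=0$. By Lemma \ref{rules}, $F$ can omit only $\beta_3$, $d_i$ and $h$. It omits $\beta_3$ or $d_i$, and therefore it contains $E$.

If $F$ omitted $h$, it would omit exactly $h$ and $d_i$. The coordinate $g_i$ of (\ref{excess}) would then be $1+1-3<0$. Hence $F$ contains
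$$\{E\}\cup(Y\setminus\{\beta_3,d_i\}).$$
This face has excess $p_3\geq0$. Since $F$ is minimal, it equals this face. The new vertex has the vector $p_3\in\mathcal C$, and we conclude by (S2) as in Case 2.
\endproof

\begin{remark}
Case 3 is the test for zero. A player who takes the zero path while the register is positive is forced by minimality to omit $d_i$. This uses up the coordinate $g_i$, which the next arrow needs. Geometrically, the subvariety that would continue the false computation is regular and equimultiple, but it is a divisor in a larger center.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{parrafo}(Proof of Theorem \ref{T1}.)
Apply Proposition \ref{real} to the periodic game, which has $n=8$ vertices. We obtain a geometrically integral hypersurface $X_0\subset\A^{10}_k$ with finitely many singular points. Its highest multiplicity $e>1$ is reached only at the origin.

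By Proposition \ref{periodic}, at each stage there is exactly one minimal admissible face, and it has seven vertices. So, for every $i\geq1$, the points of multiplicity $e$ of $X_i$ form a smooth complete toric curve, which is $\mathbb P^1_k$. Blowing up this curve is the next move of the play. In particular the multiplicity never drops. \qed
\end{parrafo}

\begin{parrafo}(Proof of Theorem \ref{T2}.)
Fix a machine as in Theorem \ref{Minsky}. The game of \ref{mgame} is computable from $m$, and its number of vertices $n$ does not depend on $m$. Put $d=n+1$, and let $f_m$ be the polynomial that Proposition \ref{real} attaches to this game.

Statements (1) and (2) are contained in that proposition. It also shows that $X(m)$ has a maximal simplification if and only if the game has a minimal winning play. By Propositions \ref{halts} and \ref{runs}, this happens if and only if the machine stops on input $m$. This proves (3). \qed
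\end{parrafo}

\begin{parrafo}(Proof of Corollary \ref{C1}.)
A game has finitely many minimal plays of a given length, and they can be listed. A computable bound would therefore let us decide whether the game attached to $m$ has a minimal winning play. This contradicts Theorem \ref{T2}. \qed
\end{parrafo}

\end{document}
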